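\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Act}{\mathbb{U}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eom}{\mathscr{G}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\um}{\underline{\mu}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\D}{\mathrm{d}}

\begin{document}

\title[Ergodic Control of Arbitrary Tree Networks]
{Ergodic Control of Arbitrary Tree Networks in the Halfin--Whitt Regime, with or without Abandonment}
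\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study long run average (ergodic) scheduling of Markovian many-server networks in the Halfin--Whitt regime, in which customer classes and server pools are joined by a tree. We construct an explicit Lyapunov function which shows that, for every tree, all rates, and every control, the moments of the state are bounded by those of the queue. Consequently, the ergodic control problem for the limiting diffusion is well posed whenever the network can be stabilized at all, even if idleness carries no cost and no customer abandons. We characterize the optimal controls via an HJB equation. We also prove that the optimal values of the queueing systems, over eventually jointly work conserving policies, converge to that of the diffusion, with or without idleness or fairness constraints. Finally, we show that the bound cannot be strengthened to uniform stability on any tree with two non-leaf pools, including the ``W'' network.
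\end{abstract}

\subjclass[2020]{60K25, 90B22, 90B36, 93E20}
\keywords{multiclass multi-pool networks, Halfin--Whitt regime, ergodic control, bounded-queue bounded-state stability, asymptotic optimality, uniform stability}
\maketitle

\section{Introduction}

A large service system is often modeled by $I$ classes of customers and $J$ pools of servers, together with a bipartite graph that records which pool can serve which class. We take this graph to be a tree. Arrivals are Poisson, service times are exponential with rates that depend on the class and the pool, and waiting customers abandon at class-dependent rates, which may be zero. A controller assigns customers to servers preemptively. In this paper we minimize the long run average cost of such a network in the Halfin--Whitt regime.

Arapostathis and Pang \cite{AP16} solved this problem for the limiting diffusion under two hypotheses: both queueing and idleness are penalized (or idleness is constrained), and some abandonment rate is positive. The cost of the queue alone is harder to treat, because it vanishes on a half-space. They could handle it only for special trees or rates, and cautioned that the problem may otherwise be ill posed \cite[Section~4.4]{AP16}. In \cite{AP19} they called a network \emph{bounded-queue, bounded-state} (BQBS) stable if the moments of its state are controlled by those of its queue, and verified this property for a class of networks. The extent of that class, and ergodic control without abandonment, are listed as open problems in \cite[Section~8]{AP19}. We settle both.

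Our first result is that \emph{every tree network is BQBS stable}. For each $m\ge1$ we exhibit a function $\cV$, comparable to $1+|x|^m$, such that the generator of the limiting diffusion satisfies
\begin{equation}\label{E-intro}
\Lg^u\cV(x)\;\le\;C-c|x|^m+C\,[(e\cdot x)^+]^m\qquad\text{for all states $x$ and actions $u$}.
\end{equation}
Here $(e\cdot x)^+$ is the total queue length. The same function works for the queueing systems under every policy (Theorem~\ref{T-bqbs}). The proof uses linear functionals of the state that form a stable chain, in which idleness pushes every member in the same direction.

We then solve the ergodic control problem for any cost that dominates a power of the queue and has matching growth. The value is finite if and only if some abandonment rate is positive or the network has positive spare capacity. In that case the optimal stationary Markov controls are characterized by an HJB equation (Theorem~\ref{T-hjb}).

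Next we establish asymptotic optimality over the same range of parameters (Theorem~\ref{T-ao}), and extend it to idleness and fairness constraints (Theorem~\ref{T-constr}). Without abandonment, returning from a state of size $R$ can cost $R^{m+1}$, while a finite cost controls only the $m$th moment. We close this gap by showing that, under every control, the state stays near a cone on which it is comparable to the workload (Lemma~\ref{L-cone}).

It is natural to ask whether the last term in \eqref{E-intro} can be dispensed with, so that all controls are stable. We show that for every tree with two non-leaf pools there are service rates for which this fails, whatever the spare capacity (Theorem~\ref{T-W}). Combined with \cite{HAP22}, this identifies the trees that are uniformly stable for all service rates in the absence of abandonment.

\subsection{Literature review}
The diffusion model and the discounted problem are due to Atar \cite{Atar-a,Atar-b}. Our polynomial identity (Lemma~\ref{L-id}) is a version of his integral formula \cite[Theorem~2]{Atar-a}. What is new is the one-sided estimate that we extract from it. Ergodic control of the single-pool network was solved in \cite{ABP} under a structural hypothesis, of which \eqref{E-intro} is an instance. Asymptotic optimality was proved for the ``N'' network in \cite{AP18}, and for general trees in \cite{AP19}, which is the closest earlier work. That paper requires abandonment. It treats the pure queueing cost and the fairness problem only for a class of BQBS stable networks, such as those with a single dominant class or with pool-dependent rates. We borrow from it the balanced saturation policies, and the idea of switching to them far from the origin.

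Uniform stability of the single-pool network was established in \cite{GS,AHP}. Hmedi, Arapostathis and Pang \cite{HAP22} proved it, without abandonment, for networks with a single non-leaf pool or with class-dependent rates. Stolyar and Yudovina \cite{SY} showed that a load balancing policy can be unstable on sufficiently large trees. The criterion for stabilizability without abandonment is due to \cite{HAP23}. Our Lemmas~\ref{L-stab} and~\ref{L-bsp} are variants of the stabilization results of \cite{AP16,AP19,HAP23}, proved here in the form that we need.

\subsection{Organization}
Section~\ref{S2} describes the model and the control problems. Section~\ref{S3} contains the Lyapunov estimates. The diffusion control problem is solved in Section~\ref{S4}, and asymptotic optimality is proved in Section~\ref{S5}. Uniform stability is the subject of Section~\ref{S6}, and Section~\ref{S7} concludes.

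\subsection{Notation}
We write $e_i$ for the unit vectors, $e$ for the vector of ones, $|\cdot|$ for the Euclidean norm, and $B_R$ for the closed ball of radius $R$ about the origin. Also $a^\pm=\max\{\pm a,0\}$ and $\pi(f)=\int f\,\D\pi$. The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on $n$, the state, or the control. A function $g(x,u)$ is \emph{inf-compact} if $\min_u g(x,u)\to\infty$ as $|x|\to\infty$.

\section{The Controlled Network and its Diffusion Limit}\label{S2}

\subsection{The network model}
We write $i\sim j$ if pool $j$ can serve class $i$, and assume that the resulting graph $\cG$ is a tree. Arrays indexed by $(i,j)$ are supported on its edges. The $n$th system has $N^n_j$ servers in pool $j$, arrival rates $\lambda^n_i$, service rates $\mu^n_{ij}$, and abandonment rates $\gamma^n_i\ge0$. We assume that $\gamma^n_i\to\gamma_i\ge0$, and that
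\[
\frac{\lambda_i^n-n\lambda_i}{\sqrt n}\,,\qquad \frac{N_j^n-n\nu_j}{\sqrt n}\,,\qquad \sqrt n\,(\mu^n_{ij}-\mu_{ij})
\]
converge, for some positive $\lambda_i$, $\nu_j$ and $\mu_{ij}$. As in \cite{AP16}, the system is critically loaded and all activities are basic. That is, there are $\xi^*_{ij}>0$, $i\sim j$, with $\sum_i\xi^*_{ij}=1$ and $\sum_j\mu_{ij}\nu_j\xi^*_{ij}=\lambda_i$.

Let $X\in\ZZ_+^I$ count the customers of each class. An \emph{allocation} at $X$ is a nonnegative integer array $Z$ such that the queue lengths $Q_i=X_i-\sum_jZ_{ij}$ and the numbers of idle servers $Y_j=N^n_j-\sum_iZ_{ij}$ are nonnegative. It is \emph{work conserving} if $Q_iY_j=0$ for $i\sim j$, and \emph{jointly work conserving} (JWC) if $Q=0$ or $Y=0$.

A \emph{policy} is a process of work conserving allocations, progressively measurable for a filtration in which $X$ jumps by $e_i$ with intensity $\lambda^n_i$ and by $-e_i$ with intensity
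\[
d_i=\sum_j\mu^n_{ij}Z_{ij}+\gamma^n_iQ_i\,.
\]
Randomization at time zero is allowed. A policy is \emph{stationary Markov} if $Z$ is a function of $X$. The initial state is deterministic and arbitrary. Since $X$ is dominated by its initial value plus the arrivals, Dynkin's formula applies to functions of polynomial growth.

\subsection{Diffusion scaling}
Let $\bar z^n_{ij}=\xi^*_{ij}N^n_j$ and $\bar x^n_i=\sum_j\bar z^n_{ij}$. The scaled variables
\[
x=\frac{X-\bar x^n}{\sqrt n}\,,\qquad z=\frac{Z-\bar z^n}{\sqrt n}\,,\qquad q=\frac{Q}{\sqrt n}\,,\qquad y=\frac{Y}{\sqrt n}
\]
satisfy $\sum_jz_{ij}=x_i-q_i$ and $\sum_iz_{ij}=-y_j$. Hence $(x,q,y)$ lies in
\[
\cD=\{(x,q,y)\in\RR^I\times\RR_+^I\times\RR^J_+:\ e\cdot x=e\cdot q-e\cdot y\}\,,
\]
where $|y|\le C(|x|+|q|)$. If $e\cdot\alpha=e\cdot\beta$, there is a unique array $G(\alpha,\beta)$ with row sums $\alpha$ and column sums $\beta$. It is given by
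\begin{equation}\label{E-G}
G_{ij}(\alpha,\beta)=\sum_{\text{classes }k\in\mathcal T}\alpha_k-\sum_{\text{pools }l\in\mathcal T}\beta_l\,,
\end{equation}
where $\mathcal T$ is the component containing $i$ after the edge $(i,j)$ is deleted. Thus $z=G(x-q,-y)$. Define the linear map $F$ by
\[
F_i(x,q,y)=-\sum_j\mu_{ij}G_{ij}(x-q,-y)-\gamma_iq_i\,,
\]
and let $\ell_i=\lim_n n^{-1/2}(\lambda^n_i-\sum_j\mu^n_{ij}\bar z^n_{ij})$. The drift $b^n=(\lambda^n-d)/\sqrt n$ of the scaled process satisfies, uniformly over states and allocations,
\begin{equation}\label{E-bn}
b^n_i=\ell_i+F_i(x,q,y)-(\gamma^n_i-\gamma_i)q_i+o(1)+O\bigl(n^{-1/2}(|x|+|q|)\bigr)\,.
\end{equation}
Its generator, for a given allocation, is
\[
\cA^nf(x)=\sum_i\lambda_i^n\bigl(f(x+\tfrac{e_i}{\sqrt n})-f(x)\bigr)+\sum_id_i\bigl(f(x-\tfrac{e_i}{\sqrt n})-f(x)\bigr)\,.
\]
Since $d_i\le CX_i\le C(n+\sqrt n|x|)$, Taylor's formula gives
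\begin{equation}\label{E-taylor}
|\cA^nf(x)-b^n\cdot\nabla f(x)|\le C\bigl(1+n^{-1/2}|x|\bigr)\sup_{x+B_1}|\nabla^2f|\,.
\end{equation}

\subsection{The limiting controlled diffusion}
Let $\Act$ be the set of pairs $u=(u^c,u^s)$ of probability vectors in $\RR^I$ and $\RR^J$. Set
\[
q(x,u)=(e\cdot x)^+u^c,\qquad y(x,u)=(e\cdot x)^-u^s,\qquad b(x,u)=\ell+F\bigl(x,q(x,u),y(x,u)\bigr)\,.
\]
The limiting diffusion \cite{Atar-b,AP16} and its generator are
\[
\D X_t=b(X_t,U_t)\,\D t+\Sigma\,\D W_t\,,\qquad \Lg^uf=\sum_i\lambda_i\partial_{ii}f+b(x,u)\cdot\nabla f\,,
\]
where $\Sigma=\operatorname{diag}(\sqrt{2\lambda_i})$ and $U$ is a non-anticipative, possibly relaxed, control.

We say that a JWC allocation \emph{implements} $u$ if each coordinate of $(q,y)$ is at distance less than $n^{-1/2}$ from that of $(q(x,u),y(x,u))$. If $u^c$ and $u^s$ are unit vectors, this forces equality, because $\sqrt n\,e\cdot x$ is an integer. Part (a) of the next lemma is essentially \cite[Lemma~3]{Atar-b}.

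\begin{lemma}\label{L-impl}
\textup{(a)} There is $c_0>0$ such that, for large $n$, every $u\in\Act$ can be implemented at every state $x\in B_{c_0\sqrt n}$.

\textup{(b)} If $f\in C^2$, then $\cA^nf(x)-\Lg^uf(x)\to0$, uniformly over $x$ in bounded sets, $u\in\Act$, and allocations that implement $u$.
\end{lemma}

\begin{proof}
Round $\sqrt n\,q(x,u)$ and $\sqrt n\,y(x,u)$ to integer vectors $Q$ and $Y$ with the same sums. By \eqref{E-G}, $Z=G(X-Q,N^n-Y)$ is an integer array. It differs from $\bar z^n$ by $O(c_0n)$, so it is nonnegative if $c_0$ is small. Part (b) follows from Taylor's formula, since $b^n-b(x,u)\to0$ and $(\lambda^n_i+d_i)/n\to2\lambda_i$ uniformly.
\end{proof}

Let $\eom$ be the set of probability measures $\pi$ on $\RR^I\times\Act$ with $\pi(\Lg^uf)=0$ for all $f\in C_c^\infty$. We use the following standard facts \cite[Chapter~3]{ABG}.
\begin{itemize}
\item The set $\eom$ is closed and convex. It consists of the ergodic occupation measures $\pi_v$ of the stationary Markov controls $v$ that are \emph{stable}, that is, positive recurrent.
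\item Under a stable $v$, the long run average of a continuous $f\ge0$ equals $\pi_v(f)$.
\item Under any control, the weak limit points of the mean empirical measures of $(X,U)$ belong to $\eom$.
\end{itemize}
For $m\ge1$ let $\eom_m=\{\pi\in\eom:\pi(|x|^m)<\infty\}$. Multiplying $f\in C^2$ by smooth cutoffs $\chi(x/R)$ and using dominated convergence, we get
\begin{equation}\label{E-cutoff}
\pi(\Lg^uf)=0\quad\text{if }\pi\in\eom_m\text{ and }|f|+(1+|x|)|\nabla f|+|\nabla^2f|\le C(1+|x|)^m.
\end{equation}

\subsection{The ergodic control problems}
Fix $m\ge1$. Let $\cR_m$ be the class of locally Lipschitz functions $f(q,y)$ with $|f|\le C(1+|q|^m+|y|^m)$. For the diffusion, $f(x,u)$ stands for $f(q(x,u),y(x,u))$. Throughout, the running cost is a nonnegative $r\in\cR_m$ such that
\begin{equation}\label{E-cost}
r(q,y)\ge c|q|^m-C\,.
\end{equation}
This covers the cost $\sum_i\xi_iq_i^m+\sum_j\zeta_jy_j^m$ of \cite{AP16}, with $\xi_i>0$ and arbitrary $\zeta_j\ge0$. Define
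\[
J_{x,U}[f]=\limsup_{T\to\infty}\frac1T\,\Exp_x^U\int_0^Tf(X_t,U_t)\,\D t\,,\qquad \varrho^*(x)=\inf_UJ_{x,U}[r]\,.
\]
We write $J^n[f]$ for the analogous average of a function of $(x,q,y)$ in the $n$th system.

Let $\fZ^n(R)$ be the set of policies that use JWC allocations whenever $|x|\le R$. Given $R_n\to\infty$, the value of the $n$th system is
\[
\varrho^n=\inf_{\fZ^n(R_n)}J^n[r]\,.
\]
These sequences of policies are \emph{eventually jointly work conserving} in the sense of \cite{AP16,AP19}. The constrained problems are stated in Section~\ref{S5.3}.

\section{Recurrence Properties}\label{S3}

\subsection{Two representations of the drift}
Root $\cG$ at a pool $j_0$, and define the matrix $B$ by
\[
(Bx)_i=\sum_j\mu_{ij}G_{ij}\bigl(x,(e\cdot x)e_{j_0}\bigr)\,.
\]
Given a class $i_0\sim j_0$, let $x'$ denote $x$ with its coordinate $i_0$ deleted. We first recall the triangular structure found in \cite[Lemma~4.3]{AP16}.

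\begin{lemma}\label{L-tri}
For a suitable order of the classes, $B$ is triangular with positive diagonal, and $|F+Bx|\le C(|q|+|y|)$ on $\cD$. If $u=(e_{i_0},e_{j_0})$, then $F(x,q(x,u),y(x,u))'=-B'x'$, where $B'$ is also triangular with positive diagonal.
\end{lemma}

\begin{proof}
By \eqref{E-G}, $(Bx)_i$ equals $\mu_{ij}x_i$, with $j$ the parent of $i$, plus a linear combination of the $x_k$ with $k$ a descendant of $i$. Note that $i_0$ is not a descendant of any class. Moreover,
\[
G(x-q,-y)=G\bigl(x,(e\cdot x)e_{j_0}\bigr)-G\bigl(q,\,y+(e\cdot x)e_{j_0}\bigr)\,.
\]
The last term is $O(|q|+|y|)$. For $u=(e_{i_0},e_{j_0})$ it equals $(e\cdot x)^+G(e_{i_0},e_{j_0})$, which is supported on the edge $(i_0,j_0)$.
\end{proof}

Let $S$ and $S'$ be the positive definite matrices with $x\T SBx=|x|^2$ and $x'{}\T S'B'x'=|x'|^2$.

For a class $k$ and a vertex $v\ne k$, let $j(k,v)$ be the first pool on the path from $k$ to $v$. For each class $i$ and each pool $j$, define the monic polynomials
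\[
a_i(s)=\prod_{k\ne i}\bigl(s+\mu_{k,j(k,i)}\bigr)\,,\qquad P_j(s)=\prod_{k=1}^I\bigl(s+\mu_{k,j(k,j)}\bigr)\,.
\]

\begin{lemma}\label{L-id}
For all $(x,q,y)\in\cD$ and $s\in\RR$,
\begin{equation}\label{E-id}
a(s)\cdot F(x,q,y)=s\,a(s)\cdot x+\sum_jP_j(s)y_j-\sum_i(s+\gamma_i)a_i(s)q_i\,.
\end{equation}
\end{lemma}

\begin{proof}
If $i\sim j$, the paths from a class $k\neq i$ to $i$ and to $j$ begin with the same edge. Hence
\begin{equation}\label{E-edge}
(s+\mu_{ij})a_i(s)=P_j(s)\,,\qquad i\sim j\,.
\end{equation}
With $z=G(x-q,-y)$, it follows that
\[
-\sum_{i,j}a_i\mu_{ij}z_{ij}=-\sum_jP_j\sum_iz_{ij}+s\sum_ia_i\sum_jz_{ij}=\sum_jP_jy_j+s\,a\cdot(x-q)\,.\qedhere
\]
\end{proof}

The vector $w=a(0)$ is positive, and we call $w\cdot x$ the \emph{workload}. Setting $s=0$ in \eqref{E-id} and \eqref{E-edge} gives
\begin{equation}\label{E-work}
w\cdot F=\sum_jP_j(0)y_j-\sum_i\gamma_iw_iq_i\,,\qquad w\cdot Bx=P_{j_0}(0)\,e\cdot x\,.
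\end{equation}
In particular, $-w\cdot\ell$ is a positive multiple of the \emph{spare capacity} $-e\cdot B^{-1}\ell$ of \cite{HAP22,HAP23}. The condition for stabilizability is
\begin{equation}\label{S}
\gamma\ne0\quad\text{or}\quad w\cdot\ell<0\,.\tag{S}
\end{equation}
We set $\sigma=0$ if $\gamma\ne0$, and $\sigma=1$ if $\gamma=0$.

\subsection{The queue bounds the state}
Let $\um=\min_{i\sim j}\mu_{ij}$. Define linear functionals $\eta_k$ by
\[
a(s)\cdot x=\sum_{k=0}^{I-1}\eta_k(x)\,(s+\um)^k\,,\qquad\eta_{-1}=0\,.
\]
Since each $a_i$ is monic of degree $I-1$, we have $\eta_{I-1}(x)=e\cdot x$. The key observation is that each $P_j$ has \emph{nonnegative} coefficients in powers of $s+\um$. Comparing coefficients in \eqref{E-id}, and using $y\ge0$, we obtain on $\cD$
\begin{equation}\label{E-chain}
\eta_k(F)\ge-\um\,\eta_k(x)+\eta_{k-1}(x)-C|q|\,,\qquad 0\le k\le I-1\,.
\end{equation}
The idleness does not appear in these inequalities.

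\begin{theorem}\label{T-bqbs}
For any tree and any rates there are $\beta_0,\dots,\beta_{I-1}>0$ with the following property. Let
\[
\Theta(x)=(x\T Sx)^2+\sum_{k=0}^{I-1}\beta_k\bigl(\eta_k(x)^-\bigr)^4,\qquad\cV=(1+\Theta)^{m/4},\quad m\ge1\,.
\]
Then \eqref{E-intro} holds. Moreover, for all large $n$, all states, and all allocations,
\begin{equation}\label{E-bqbsn}
\cA^n\cV(x)\le C-c|x|^m+C|q|^m.
\end{equation}
Consequently, under every control, and under every policy when $n$ is large,
\begin{equation}\label{E-mom}
J_{x,U}[\,|x|^m]\le C\bigl(1+J_{x,U}[\,|q|^m]\bigr)\,,\qquad J^n[\,|x|^m]\le C\bigl(1+J^n[\,|q|^m]\bigr)\,.
\end{equation}
\end{theorem}

\begin{proof}
Write $\eta_k$ for $\eta_k(x)$. On $\cD$ we have $|y|\le e\cdot q+\eta_{I-1}^-$. By Lemma~\ref{L-tri} and Young's inequality,
\[
\nabla(x\T Sx)^2\cdot F\le-c|x|^4+C_1(\eta_{I-1}^-)^4+C|x|^3|q|\,.
\]
By \eqref{E-chain} and Young's inequality, after enlarging $C_1$,
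\begin{align*}
\nabla(\eta_k^-)^4\cdot F=-4(\eta_k^-)^3\eta_k(F)&\le4(\eta_k^-)^3\bigl(-\um\,\eta_k^-+\eta_{k-1}^-+C|q|\bigr)\\
&\le-\um\,(\eta_k^-)^4+C_1(\eta_{k-1}^-)^4+C|x|^3|q|\,.
\end{align*}
Take $\beta_k=(C_1/\um)^{I-k}$. The terms $(\eta_k^-)^4$ then cancel in the weighted sum, and
\[
\nabla\Theta\cdot F\le-c|x|^4+C|x|^3|q|\qquad\text{on }\cD\,.
\]
The function $\Theta$ is $C^3$, positively homogeneous of degree four, and comparable to $|x|^4$. Thus $\cV\in C^3$, $|\nabla^k\cV|\le C(1+|x|)^{m-k}$ for $k\le2$, and
\[
\nabla\cV\cdot F\le C-c|x|^m+C(1+|x|)^{m-1}|q|\,.
\]
The difference $\Lg^u\cV-\nabla\cV\cdot F$ is at most $C(1+|x|)^{m-1}$. By \eqref{E-bn} and \eqref{E-taylor}, the difference $\cA^n\cV-\nabla\cV\cdot F$ is at most
\[
C(1+|x|)^{m-1}\bigl(1+o(1)(|x|+|q|)\bigr)\,.
\]
Young's inequality now gives \eqref{E-intro} and \eqref{E-bqbsn}. Since $\cV\ge0$, the bounds \eqref{E-mom} follow from the formulas of It\^o and Dynkin.
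\end{proof}

\begin{remark}
By \eqref{E-intro}, we have $\Lg^u\cV\le C-c|x|^m$ outside the cone $\{e\cdot x>\delta|x|\}$ for small $\delta$. So Hypothesis~3.1 of \cite{AP16} holds relative to this one-sided cone for every network, and the restrictions in Corollaries~4.1 and~4.2 of that paper are unnecessary.
\end{remark}

\begin{example}[The ``M'' model]
Let the edges be $1\sim1$, $1\sim2$, $2\sim2$ and $2\sim3$. Then $a(s)=(s+\mu_{22},\,s+\mu_{12})$, so that
\[
\eta_0=(\mu_{22}-\um)x_1+(\mu_{12}-\um)x_2\,,\qquad\eta_1=x_1+x_2\,.
\]
The quadratic forms used for this model in \cite[Section~4.4]{AP16} require the service rates of each class to be close. The terms $\eta_0^-$ and $\eta_1^-$ in $\Theta$ remove this requirement.
\end{example}

\subsection{Networks without abandonment}
A second expansion of \eqref{E-id} shows that, when $\gamma=0$, the state is bounded by the workload up to an error that is stable under all controls.

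\begin{lemma}\label{L-cone}
Let $\gamma=0$. There is a continuous $\Lambda\colon\RR^I\to\RR$ such that $|x|\le C(\Lambda(x)^++(w\cdot x)^+)$ and, for every $p\ge3$, the function $(\Lambda^+)^p$ is $C^2$ and $\sup_{x,u}\Lg^u(\Lambda^+)^p<\infty$.
\end{lemma}

\begin{proof}
Let $\omega_0=1$ and $\omega_k=s(s+\um)^{k-1}$ for $k\ge1$, and write $a(s)\cdot x=\sum_{k=0}^{I-1}\tilde\eta_k(x)\omega_k(s)$. Then $\tilde\eta_0=w\cdot x$ and $\tilde\eta_{I-1}=e\cdot x$. We have $s\omega_0=\omega_1$ and $s\omega_k=\omega_{k+1}-\um\,\omega_k$ for $k\ge1$. The polynomials $s\,a_i(s)$ have nonnegative coefficients in this basis. Hence \eqref{E-id} gives
\[
\tilde\eta_k(F)\le-\um\,\tilde\eta_k(x)+\tilde\eta_{k-1}(x)+C|y|\,,\qquad1\le k\le I-1\,.
\]
Take $(q,y)=(q(x,u),y(x,u))$, so that $|q|\le\tilde\eta_{I-1}^+$. Repeat the first two estimates in the proof of Theorem~\ref{T-bqbs}, with positive parts in place of negative parts and with $q$ and $y$ interchanged. For suitable $\tilde\beta_k>0$, the function $\tilde\Theta=(x\T Sx)^2+\sum_{k\ge1}\tilde\beta_k(\tilde\eta_k^+)^4$ then satisfies
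\[
\nabla\tilde\Theta\cdot F\le-c|x|^4+C(\tilde\eta_0^+)^4+C|x|^3|y|\,.
\]
Therefore
\[
\nabla\tilde\Theta^{1/4}\cdot F\le-c|x|+C(w\cdot x)^++C|y|\,,\qquad x\ne0\,.
\]
Set $\Lambda=\tilde\Theta^{1/4}-K\,w\cdot x$, which clearly gives the bound on $|x|$. By \eqref{E-work}, $w\cdot F\ge c|y|$. On $\{\Lambda>0\}$ we also have $(w\cdot x)^+\le C|x|/K$. So for large $K$ we get $\nabla\Lambda\cdot F\le-c|x|$ on $\{\Lambda>0\}$.

The function $\Lambda$ is positively homogeneous of degree one and is $C^2$ away from the origin. Thus $(\Lambda^+)^p\in C^2$, and its first two derivatives vanish on $\{\Lambda\le0\}$. On $\{\Lambda>0\}$, using $\Lambda\le C|x|$, we obtain
\[
\Lg^u\Lambda^p\le p\Lambda^{p-1}\bigl(C+C|x|^{-1}-c|x|\bigr)+C\Lambda^{p-2}\le C\Lambda^{p-1}+C\Lambda^{p-2}-c\Lambda^p\le C\,.\qedhere
\]
\end{proof}

\subsection{Stabilizing controls}

\begin{lemma}\label{L-stab}
Assume \eqref{S}, and let $j_0$ be any pool. There are an action $\bar u=(\bar u^c,e_{j_0})$, a positive definite quadratic form $H$, and $c_1\in(0,c_0]$ with the following property. For each $k\ge1$ there is $R_0$ such that $H_k=(1+H)^{k/2}$ satisfies
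\begin{align*}
\Lg^{\bar u}H_k(x)&\le-c|x|^{k-\sigma}&&\text{for }|x|\ge R_0\,,\\
\cA^nH_k(x)&\le-c|x|^{k-\sigma}&&\text{for }R_0\le|x|\le c_1\sqrt n\,,
\end{align*}
where the second inequality holds for large $n$ and allocations that implement $\bar u$. In particular, the constant control $\bar u$ is stable and $\pi_{\bar u}\in\eom_m$.
\end{lemma}

\begin{proof}
Fix $i_0\sim j_0$. If $\gamma\ne0$, choose $i_1$ with $\gamma_{i_1}>0$, and let $\bar u^c=(1-\delta)e_{i_0}+\delta e_{i_1}$ for a small $\delta>0$. If $\gamma=0$, let $\bar u^c=e_{i_0}$ and $\delta=0$. Put
\[
t=e\cdot x\,,\qquad H(x)=(w\cdot x)^2+K\,x'{}\T S'x'\,.
\]
We have $w\cdot x=w_{i_0}t+O(|x'|)$. Under $\bar u$, Lemma~\ref{L-tri} gives $F'=-B'x'+O(\delta t^+)$. Also \eqref{E-work} gives $w\cdot F=p\,t^--p't^+$, with $p>0$ and $c\delta\le p'\le C$. By Young's inequality,
\[
\nabla H\cdot F\le-w_{i_0}\bigl(p(t^-)^2+p'(t^+)^2\bigr)+(C_2-2K)|x'|^2+C_2K\delta\,t^+|x'|\,,
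\]
where $C_2$ does not depend on $K$ or $\delta$. The last term is at most $K|x'|^2+C_2^2K\delta^2(t^+)^2$. Taking $K=C_2+2$ and then $\delta$ small, we get
\[
\nabla H\cdot F\le-c(t^-)^2-c\delta(t^+)^2-2|x'|^2.
\]
Moreover, $\nabla H\cdot\ell=2w_{i_0}(w\cdot\ell)\,t+O(|x'|)$, and $w\cdot\ell<0$ if $\gamma=0$. In both cases it follows that
\begin{equation}\label{E-H}
\nabla H\cdot b(x,\bar u)\le C-c|x|^{2-\sigma}-|x'|^2.
\end{equation}

We claim that $\nabla H\cdot b^n\le C-c|x|^{2-\sigma}$ on $B_{c_1\sqrt n}$, for small $c_1$ and large $n$. If $\gamma\ne0$, this is clear, since $b^n-b=o(1)(1+|x|)$ by \eqref{E-bn}. If $\gamma=0$, then $q=t^+e_{i_0}$, and by \eqref{E-bn},
\[
\nabla H\cdot(b^n-b)\le C|x|\,\bigl(c_1+o(1)\bigr)-2\gamma^n_{i_0}w_{i_0}(w\cdot x)\,t^+.
\]
Since $(w\cdot x)t^+\ge-C|x'|^2$ and $\gamma^n\to0$, both terms are absorbed by \eqref{E-H}. This proves the claim.

The first order terms in $\Lg^{\bar u}H_k$ and $\cA^nH_k$ are therefore at most $-c|x|^{k-\sigma}$ for large $|x|$. By \eqref{E-taylor}, the remaining terms are $O(|x|^{k-2}+n^{-1/2}|x|^{k-1})$.
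\end{proof}

\section{Characterization of Optimality}\label{S4}

We use the classical theory of ergodic control with a near-monotone cost in the following form. See \cite[Sections~3.4 and~3.6]{ABG}, or the case $\mathcal K=\RR^d$ in \cite[Section~3]{ABP}.

\begin{proposition}\label{P-nm}
Let $g\colon\RR^I\times\Act\to\RR_+$ be continuous, inf-compact, of polynomial growth, and locally Lipschitz in $x$ uniformly in $u$. Suppose that $\varrho_g=\inf_{\pi\in\eom}\pi(g)$ is finite. Then there is a unique $\varphi_g\in C^2$ which is bounded below, vanishes at the origin, and solves
\[
\min_{u\in\Act}\,[\Lg^u\varphi_g+g(x,u)]=\varrho_g\,.
\]
A stationary Markov control $v$ is stable with $\pi_v(g)=\varrho_g$ if and only if it attains this minimum almost everywhere. Furthermore, $\varphi_g$ is the locally uniform limit of $V_\alpha-V_\alpha(0)$ as $\alpha\searrow0$, where $V_\alpha$ is the $\alpha$-discounted value function.
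\end{proposition}

We reduce our problem to this one by subtracting $\delta\Lg^u\cV$ from the cost. This is the usual role of a storage function in the theory of dissipative systems \cite{Wil}.

\begin{theorem}\label{T-hjb}
Consider any tree network, and a cost satisfying \eqref{E-cost}. If \eqref{S} fails, then $\eom_m=\varnothing$ and every control has infinite cost. If \eqref{S} holds, the following are true.
\begin{itemize}
\item[(i)] For every $x$, we have $\varrho^*(x)=\varrho^*:=\min_{\pi\in\eom_m}\pi(r)<\infty$.
\item[(ii)] The HJB equation
\begin{equation}\label{E-hjb}
\min_{u\in\Act}\,[\Lg^u\varphi(x)+r(x,u)]=\varrho^*
\end{equation}
has a unique solution $\varphi\in C^2$ with $\varphi(0)=0$ and $\varphi^-=o(|x|^m)$. It satisfies $\varphi\le C(1+|x|^{m+\sigma})$.
\item[(iii)] A stationary Markov control is optimal if and only if it attains the minimum in \eqref{E-hjb} almost everywhere. Every such control is stable.
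\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $J_{x,U}[r]<\infty$. By \eqref{E-cost} and \eqref{E-mom}, the mean empirical measures have bounded $m$th moments as $T\to\infty$. Any limit point $\pi$ lies in $\eom_m$ and satisfies $\pi(r)\le J_{x,U}[r]$. Hence
\begin{equation}\label{E-lb}
\varrho^*(x)\ge\bar\varrho:=\inf_{\pi\in\eom_m}\pi(r)\,.
\end{equation}
Tightness also shows that a stationary Markov control with finite cost is stable.

If \eqref{S} fails, let $f(x)=\log(1+\exp(w\cdot x))$. By \eqref{E-work}, $w\cdot b\ge0$, and so $\Lg^uf>0$ everywhere. Then \eqref{E-cutoff} forces $\eom_m=\varnothing$, and $\varrho^*(x)=\infty$ by \eqref{E-lb}.

Now assume \eqref{S}. Then $\bar\varrho<\infty$ by Lemma~\ref{L-stab}. By \eqref{E-intro} and \eqref{E-cost}, for all small $\delta>0$ the function
\[
g_\delta=1+r-\delta\Lg^u\cV
\]
satisfies $c\delta|x|^m\le g_\delta\le C(1+|x|^m)$. It is locally Lipschitz in $x$, because $\cV\in C^3$. For $\pi\in\eom_m$ we have $\pi(g_\delta)=1+\pi(r)$ by \eqref{E-cutoff}, while $\pi(g_\delta)=\infty$ for the other $\pi\in\eom$. So Proposition~\ref{P-nm} applies, with $\varrho_{g_\delta}=1+\bar\varrho$. A measurable minimizer $v$ is stable and has $J_{x,v}[r]=\pi_v(r)=\bar\varrho$. Together with \eqref{E-lb}, this proves (i).

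For any $\psi\in C^2$,
\[
\Lg^u(\psi+\delta\cV)+g_\delta=1+\Lg^u\psi+r\,.
\]
Thus $\varphi=\varphi_{g_\delta}-\delta(\cV-1)$ solves \eqref{E-hjb}, and the two equations have the same minimizers. This gives (iii).

For $\delta'<\delta$, the function $\varphi_{g_{\delta'}}+(\delta-\delta')(\cV-1)$ is bounded below, vanishes at the origin, and solves the equation for $g_\delta$. So it equals $\varphi_{g_\delta}$, and $\varphi$ does not depend on $\delta$. Hence $\varphi+\delta\cV$ is bounded below for every $\delta>0$, that is, $\varphi^-=o(|x|^m)$. If $\psi$ is another solution with these properties, then $\psi+\delta(\cV-1)=\varphi_{g_\delta}$ by uniqueness, and so $\psi=\varphi$.

Finally, let $\tau$ be the hitting time of $B_{R_0}$ under the control $\bar u$ of Lemma~\ref{L-stab}, with $k=m+\sigma$ and $R_0\ge1$. By dynamic programming and that lemma,
\[
V_\alpha(x)\le\Exp^{\bar u}_x\int_0^\tau g_\delta\,\D t+\max_{B_{R_0}}V_\alpha\le CH_{m+\sigma}(x)+\max_{B_{R_0}}V_\alpha\,.
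\]
Subtracting $V_\alpha(0)$ and letting $\alpha\searrow0$ gives the upper bound in (ii), since $\varphi\le\varphi_{g_\delta}$.
\end{proof}

\section{Asymptotic Optimality}\label{S5}

\subsection{The lower bound}

\begin{lemma}\label{L-lower}
Let $R_n\to\infty$. Consider, along a subsequence, policies in $\fZ^n(R_n)$ with $\sup_nJ^n[r]<\infty$. Let $f_1,\dots,f_d\in\cR_m$, and suppose that each $f_k$ is nonnegative or, if $m>1$, linear. Then there is $\pi\in\eom_m$ such that, along a further subsequence, $\pi(f_k)\le\liminf_nJ^n[f_k]$ for all $k$.
\end{lemma}

\begin{proof}
By \eqref{E-cost} and \eqref{E-mom} we can choose $T_n\ge n$ so large that the expected time average over $[0,T_n]$ of $|x|^m+|q|^m+|y|^m$ is at most $C$, and that of $f_k$ is at most $J^n[f_k]+1/n$. When the allocation is JWC, choose an action $u$ with $(q,y)=(q(x,u),y(x,u))$. Otherwise use a fixed action. The mean empirical measures $\pi^n$ of $(x,u)$ over $[0,T_n]$ are tight, and a limit point $\pi$ has a finite $m$th moment. For $f\in C_c^\infty$, Dynkin's formula and Lemma~\ref{L-impl}(b) give $\pi^n(\Lg^uf)\to0$. So $\pi\in\eom_m$.

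Let $\chi_R(x)\in[0,1]$ be continuous, equal to $1$ on $B_R$, and zero outside $B_{2R}$. Once $R_n\ge2R$, the average of $\chi_Rf_k$ equals $\pi^n(\chi_Rf_k)$, which tends to $\pi(\chi_Rf_k)$. The average of $(1-\chi_R)f_k$ is nonnegative if $f_k\ge0$. If $f_k$ is linear, it is $O(R^{1-m})$ by the inequalities of H\"older and Markov. Now let $R\to\infty$.
\end{proof}

\subsection{The upper bound}
We patch together three policies. Near the origin we follow a nearly optimal control, in an intermediate region we follow $\bar u$, and far away we use a balanced saturation policy \cite{AP19}, centered as in \cite{HAP23}.

\begin{lemma}\label{L-bsp}
Assume \eqref{S}. For large $n$ there are a stationary Markov policy and points $\check x^n$, bounded in $n$, with the following property. Under this policy $|q|+|y|\le C(1+|x|)$, and $\check H^n=(1+|x-\check x^n|^2)^{(m+1)/2}$ satisfies $\cA^n\check H^n\le-c|x|^m$ for $|x|\ge R_0$, where $R_0$ does not depend on $n$.
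\end{lemma}

\begin{proof}
By \eqref{S} there is $\tilde\ell\in\RR^I$ with $w\cdot\tilde\ell=w\cdot\ell$, and with $\tilde\ell_i<0$ whenever $\gamma_i=0$. Let $\check x=B^{-1}(\ell-\tilde\ell)$. Then $e\cdot\check x=0$ by \eqref{E-work}. So $\check z=G(\check x,0)$ has zero column sums, and $\sum_j\mu_{ij}\check z_{ij}=\ell_i-\tilde\ell_i$. Round $\bar z^n+\sqrt n\,\check z$ to a nonnegative integer array $\check Z^n$ with column sums $N^n_j$. Let $\check X^n$ be its vector of row sums. Then
\[
\check x^n:=\frac{\check X^n-\bar x^n}{\sqrt n}\to\check x\,,\qquad\tilde\ell^n_i:=\frac{\lambda^n_i-\sum_j\mu^n_{ij}\check Z^n_{ij}}{\sqrt n}\to\tilde\ell_i\,.
\]
At a state $X$, first put $\min\{X_i,\check X^n_i\}$ customers of class $i$ in service, at most $\check Z^n_{ij}$ of them in pool $j$. Then match waiting customers to idle servers for as long as possible. The resulting allocation is work conserving. With $\Delta=x-\check x^n$, it satisfies $e\cdot q+e\cdot y\le\sum_i|\Delta_i|$, and
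\[
b^n_i\ge\tilde\ell^n_i+c|\Delta_i|\quad\text{if }\Delta_i\le0\,,\qquad b^n_i\le\tilde\ell_i^n-\min\{\gamma^n_i,c\}\,\Delta_i\quad\text{if }\Delta_i>0\,.
\]
In all cases $\Delta_ib^n_i\le C-c|\Delta_i|$ for large $n$. Hence $\nabla\check H^n\cdot b^n\le-c|x|^m$ for large $|x|$, and \eqref{E-taylor} completes the proof.
\end{proof}

For the patching we need a nearly optimal supersolution that grows faster than the cost of returning to the origin under $\bar u$. We allow signed costs, in view of the constraints.

\begin{lemma}\label{L-super}
Assume \eqref{S}. Let $f\in\cR_m$, $\pi\in\eom_m$ and $\varepsilon>0$. There are a nonnegative $\Phi\in C^2$ and a map $v\colon\RR^I\to\Act$ such that
\[
\Lg^{v(x)}\Phi(x)+f(x,v(x))\le\pi(f)+2\varepsilon\quad\text{for all }x\,,\qquad\lim_{|x|\to\infty}\frac{\Phi(x)}{|x|^{m+\sigma}}=\infty\,.
\]
\end{lemma}

\begin{proof}
Choose $\rho_k\ge k$ with $\pi((|x|^m-\rho_k^m)^+)\le\varepsilon2^{-k}$, and let $h(\rho)=\sum_{k\ge1}(\rho^m-\rho_k^m)^+$. Then $h$ is nondecreasing and locally Lipschitz. Also $h(\rho)\le\rho^{m+1}$, $h(\rho)/\rho^m\to\infty$, and $\pi(h(|x|))\le\varepsilon$. For a suitable constant $C_f$, the function $g=f+h(|x|)+C_f$ satisfies $g\ge h(|x|)/2$. Apply Proposition~\ref{P-nm} to $g$. Let $v$ be a measurable minimizer, and put $\Phi_0=\varphi_g-\inf\varphi_g$. Then
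\[
\Lg^v\Phi_0+f\le\varrho_g-C_f\le\pi(f)+\varepsilon\,.
\]
Since $\Phi_0\ge0$, It\^o's formula with localization gives $\Phi_0(x)\ge\Exp^v_x\int_0^Tg\,\D t-\varrho_gT$. Hence
\begin{equation}\label{E-grow}
\Phi_0(x)\ge T\bigl(\tfrac14h(\rho)-\varrho_g\bigr)\quad\text{whenever}\quad\mathbb P_x^v\Bigl(\min_{t\le T}|X_t|\ge\rho\Bigr)\ge\tfrac12\,.
\end{equation}
The drift has linear growth. By Gronwall's inequality, we may therefore take $\rho=|x|/2$ and a small fixed $T$ in \eqref{E-grow} when $|x|$ is large. So $\Phi_0/|x|^m\to\infty$. If $\sigma=0$, we set $\Phi=\Phi_0$.

Suppose that $\sigma=1$. By \eqref{E-work},
\[
w\cdot X_t\ge w\cdot x-|w\cdot\ell|\,t+w\cdot\Sigma W_t\,.
\]
If $w\cdot x$ is large, \eqref{E-grow} then applies with $T=w\cdot x/(4|w\cdot\ell|)$ and $\rho=w\cdot x/(2|w|)$. Thus $\Phi_0(x)/(w\cdot x)^{m+1}\to\infty$ as $w\cdot x\to\infty$. Set $\Phi=\Phi_0+\delta(\Lambda^+)^{m+2}$, with $\Lambda$ as in Lemma~\ref{L-cone}, and with $\delta>0$ so small that $\delta\Lg^u(\Lambda^+)^{m+2}\le\varepsilon$. At every $x$, either $w\cdot x\ge c|x|$ or $\Lambda(x)\ge c|x|$. So $\Phi/|x|^{m+1}\to\infty$.
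\end{proof}

We call a policy \emph{regular} if the expected time averages of all functions in $\cR_m$ converge to finite limits.

\begin{proposition}\label{P-upper}
Assume \eqref{S}. There is $c_*>0$ with the following property. For any $f\in\cR_m$, $\pi\in\eom_m$ and $\varepsilon>0$, and all large $n$, some regular stationary Markov policy in $\fZ^n(c_*\sqrt n)$ satisfies $J^n[f]\le\pi(f)+3\varepsilon$.
\end{proposition}

\begin{proof}
Let $\bar u$, $H_k$ and $c_1$ be as in Lemma~\ref{L-stab}. Choose $c_2>0$, and then $c_*\in(0,c_1/2)$, so that
\begin{equation}\label{E-c2}
\max_{|x|\le c_*}H(x)^{(m+2)/2}<c_2<\min_{|x|\ge c_1/2}H(x)^{(m+2)/2}\,.
\end{equation}
These constants do not depend on $f$, $\pi$ or $\varepsilon$. With $\Phi$ and $v$ from Lemma~\ref{L-super}, define three functions, each with a domain and an allocation rule:
\[
\begin{array}{lll}
\Phi_1=\Phi&\text{on }B_{R+1}\,,&\text{implement }v(x);\\[2pt]
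\Phi_2=M+KH_{m+\sigma}+\delta H_{m+2}&\text{on }B_{c_1\sqrt n}\,,&\text{implement }\bar u;\\[2pt]
\Phi_3=K\check H^n+\delta c_2\,n^{(m+2)/2}&\text{on }\RR^I,&\text{use the policy of Lemma~\ref{L-bsp}.}
\end{array}
\]
The constants are chosen in the following order. By Lemmas~\ref{L-stab} and~\ref{L-bsp}, there are $R_0\ge1$ and $K$ such that, for any $M,\delta\ge0$ and large $n$,
\begin{equation}\label{E-piece}
\cA^n\Phi_k+f\le\pi(f)+3\varepsilon\qquad\text{under rule }k
\end{equation}
holds for $k=2,3$ at the states of the respective domain with $|x|\ge R_0$. Next take $M>\max_{B_{R_0}}\Phi$. By Lemma~\ref{L-super} there is $R>R_0$ with $\Phi>M+KH_{m+\sigma}+1$ for $|x|\ge R$. Finally, take $\delta>0$ with $\delta H_{m+2}\le1$ on $B_{R+1}$. By Lemmas~\ref{L-impl} and~\ref{L-super}, \eqref{E-piece} holds for $k=1$ on $B_R$ when $n$ is large.

These choices give $\Phi_1<\Phi_2$ on $B_{R_0}$, and $\Phi_2<\Phi_1$ for $R\le|x|\le R+1$. On $B_{c_1\sqrt n}$ the terms involving $M$ and $K$ are $O(n^{(m+1)/2})$. So \eqref{E-c2} gives, for large $n$,
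\[
\Phi_2<\Phi_3\ \text{ for }|x|\le c_*\sqrt n\,,\qquad\Phi_3<\Phi_2\ \text{ for }\tfrac12c_1\sqrt n\le|x|\le c_1\sqrt n\,.
\]
Let $\Phi^n(x)$ be the minimum of those $\Phi_k(x)$ whose domain contains $x$, and let $k(x)$ be a minimizing index. The preceding inequalities show that
\[
k(x)=1\Rightarrow|x|<R\,,\qquad k(x)=2\Rightarrow R_0<|x|<\tfrac12c_1\sqrt n\,,\qquad k(x)=3\Rightarrow|x|>c_*\sqrt n\,.
\]
At the state $x$ we use rule $k(x)$. This defines a stationary Markov policy in $\fZ^n(c_*\sqrt n)$. The neighbors $x\pm e_i/\sqrt n$ of $x$ lie in the domain of $\Phi_{k(x)}$. So $\Phi^n\le\Phi_{k(x)}$ at these neighbors, with equality at $x$. By \eqref{E-piece},
\[
\cA^n\Phi^n(x)+f\le\cA^n\Phi_{k(x)}(x)+f\le\pi(f)+3\varepsilon
\]
at every state. Since $\Phi^n\ge0$, Dynkin's formula gives $J^n[f]\le\pi(f)+3\varepsilon$.

It remains to check regularity. By work conservation the chain can always reach the empty state, so it is irreducible. The policy agrees with that of Lemma~\ref{L-bsp} outside a finite set. Hence the chain has a stationary law $\mathsf p$ with a finite $m$th moment. Its transition probabilities from $x$ converge to $\mathsf p(\cdot)$ and are bounded by $\mathsf p(\cdot)/\mathsf p(x)$. Regularity follows by dominated convergence.
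\end{proof}

If \eqref{S} fails, we set $c_*=c_0$ and $\varrho^*=\infty$.

\begin{theorem}\label{T-ao}
Consider any tree network, with any $\gamma\ge0$ and any $\ell$, and a cost satisfying \eqref{E-cost}. If $R_n\to\infty$ and $R_n\le c_*\sqrt n$, then
\[
\lim_{n\to\infty}\varrho^n=\varrho^*.
\]
The limit is finite if and only if \eqref{S} holds. In that case it is attained by a sequence of stationary Markov policies in $\fZ^n(c_*\sqrt n)$.
\end{theorem}

\begin{proof}
Suppose that $\liminf_n\varrho^n<\infty$. Apply Lemma~\ref{L-lower}, with $f_1=r$, to nearly optimal policies along a subsequence that attains the lower limit. We obtain $\pi\in\eom_m$ with $\pi(r)\le\liminf_n\varrho^n$. By Theorem~\ref{T-hjb}, \eqref{S} holds and $\varrho^*\le\liminf_n\varrho^n$. Conversely, under \eqref{S}, apply Proposition~\ref{P-upper} with $f=r$ and an optimal $\pi$, and let $\varepsilon\to0$ slowly with $n$.
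\end{proof}

\subsection{Idleness and fairness constraints}\label{S5.3}
We now add one of two families of constraints, as in \cite{AP16,AP19}.
\begin{itemize}
\item[(C)] Given $\delta_j>0$, the long run average of $y_j^m$ is at most $\delta_j$ for every pool $j$.
\item[(F)] Given a probability vector $\theta\in\RR^J$ with positive entries, the expected time average of $f_j=y_j-\theta_j\,e\cdot y$ tends to zero for every pool $j$.
\end{itemize}
Let $\varrho^n_{\mathrm c}$ and $\varrho^n_{\mathrm f}$ be the corresponding infima of $J^n[r]$ over $\fZ^n(R_n)$. Let $\varrho^*_{\mathrm c}$ and $\varrho^*_{\mathrm f}$ be the infima of $\pi(r)$ over those $\pi\in\eom_m$ with $\pi(y_j^m)\le\delta_j$ for all $j$, and with $\pi(f_j)=0$ for all $j$, respectively. Part (b) below needs neither Assumption~5.1 of \cite{AP16} nor any restriction on the tree.

\begin{theorem}\label{T-constr}
Assume \eqref{S}, and let $R_n$ be as in Theorem~\ref{T-ao}.
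\begin{itemize}
\item[(a)] If some $\pi'\in\eom_m$ has $\pi'(y_j^m)<\delta_j$ for all $j$, then $\varrho^*_{\mathrm c}$ is attained and $\varrho^n_{\mathrm c}\to\varrho^*_{\mathrm c}$.
\item[(b)] If $m>1$, then for every $\theta$ the value $\varrho^*_{\mathrm f}$ is finite and attained, and $\varrho^n_{\mathrm f}\to\varrho^*_{\mathrm f}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\pi_j$ be the occupation measure of the control in Lemma~\ref{L-stab} with $j_0=j$. The invariant law has a positive density, so $p_j:=\pi_j(y_j)>0$. Also
\[
\bigl(\pi_j(f_1),\dots,\pi_j(f_J)\bigr)=p_j(e_j-\theta)\,.
\]
These $J$ vectors form a simplex in the hyperplane $e^\perp$ with the origin in its relative interior. In particular, (F) is feasible for the diffusion.

By \eqref{E-mom}, the $m$th moments are bounded on each set $\{\pi\in\eom:\pi(r)\le C\}$, so this set is compact. On it, $\pi(r)$ and $\pi(y_j^m)$ are lower semicontinuous, and $\pi(f_j)$ is continuous if $m>1$. Hence both infima are attained. Lemma~\ref{L-lower}, applied to $r$ together with the functions $y_j^m$ or $\pm f_j$, gives the lower bounds on $\liminf\varrho^n_{\mathrm c}$ and $\liminf\varrho^n_{\mathrm f}$.

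For the upper bounds, let $\mathbf f$ be a finite vector of functions in $\cR_m$. Let $\mathcal S^n$ be the set of long run averages of $\mathbf f$ under regular policies in $\fZ^n(c_*\sqrt n)$. This set is nonempty for large $n$, and is convex because we may randomize at time zero. We claim that
\begin{equation}\label{E-dist}
\operatorname{dist}\bigl(\pi(\mathbf f),\mathcal S^n\bigr)\to0\qquad\text{for every }\pi\in\eom_m\,.
\end{equation}
Otherwise, along a subsequence there are $\varepsilon>0$ and unit vectors $\alpha^n\to\alpha$ such that $\alpha^n\cdot s\ge\alpha^n\cdot\pi(\mathbf f)+\varepsilon$ for all $s\in\mathcal S^n$. For any $\delta>0$, the function $\alpha\cdot\mathbf f+\delta(1+|q|^m+|y|^m)$ dominates $\alpha^n\cdot\mathbf f$ when $n$ is large. Applying Proposition~\ref{P-upper} to it yields $s\in\mathcal S^n$ with $\alpha^n\cdot s\le\alpha\cdot\pi(\mathbf f)+C\delta$. This is a contradiction for small $\delta$.

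Let $\pi^*$ be optimal for the problem at hand. For (a), apply \eqref{E-dist} with $\mathbf f=(r,y_1^m,\dots,y_J^m)$ to $(1-\varepsilon)\pi^*+\varepsilon\pi'$, which satisfies the constraints strictly. This gives $\limsup\varrho^n_{\mathrm c}\le\varrho^*_{\mathrm c}+C\varepsilon$.

For (b), apply \eqref{E-dist} with $\mathbf f=(r,f_1,\dots,f_J)$ to each of the measures $(1-\varepsilon)\pi^*+\varepsilon\pi_j$. We obtain $J$ points of $\mathcal S^n$ with cost at most $\varrho^*_{\mathrm f}+C\varepsilon$ for large $n$. Their constraint vectors lie in $e^\perp$ and converge to $\varepsilon p_j(e_j-\theta)$. For large $n$, some convex combination of these vectors vanishes. Hence $\limsup\varrho^n_{\mathrm f}\le\varrho^*_{\mathrm f}+C\varepsilon$.
\end{proof}

\section{The Limits of Uniform Stability}\label{S6}

Call the diffusion \emph{uniformly stable} if some inf-compact $\mathcal W\in C^2$ satisfies $\sup_u\Lg^u\mathcal W\le-1$ outside a ball. In that case the ball is reached almost surely, from every state and under every control. When $\gamma=0$ and $w\cdot\ell<0$, networks with at most one non-leaf pool are uniformly stable \cite{HAP22}. No other tree has this property for all service rates.

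\begin{theorem}\label{T-W}
Let $\gamma=0$, and suppose that $\cG$ has at least two pools that are not leaves. There are service rates, a deterministic periodic control, and $c>0$ with the following property. For every $\ell$, $\Sigma$ and $R$, there is an initial state from which
\[
\mathbb P\bigl(|X_t|\ge R\exp(ct)\ \text{ for all }t\ge0\bigr)\ge\tfrac12\,.
\]
In particular, the diffusion is not uniformly stable.
\end{theorem}

\begin{proof}
The first two pools on the path between two non-leaf pools are both non-leaves. So, after relabeling, $\cG$ contains the ``W'' with edges $1\sim1$, $2\sim1$, $2\sim2$ and $3\sim2$. Set
\[
\mu_{11}=\mu_{22}=10\,,\qquad\mu_{21}=\mu_{32}=1\,,
\]
and choose the other rates arbitrarily. Use the action $(e_3,e_1)$ on $[0,1)$ and the action $(e_1,e_1)$ on $[1,T)$, and repeat with period $T$.

Consider first the equation $\dot x=F(x,q(x,u),y(x,u))$, which is Lipschitz and positively homogeneous. By \eqref{E-work}, $w\cdot x$ is nondecreasing, and it increases strictly while $e\cdot x<0$. Let $x(0)=e_1$, and suppose that $e\cdot x\ge0$ on $[0,1]$. On this interval only the first three coordinates are nonzero, with $z_{11}=-z_{21}=x_1$ and $z_{22}=-z_{32}=x_1+x_2$. Thus
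\[
\dot x_1=-10x_1\,,\qquad\dot x_2=x_1-10(x_1+x_2)\,,\qquad\dot x_3=x_1+x_2\,.
\]
Solving, we find $x_1+x_2=(1-9t)\exp(-10t)$, and
\[
e\cdot x(t)=0.01+(0.99-8.1\,t)\exp(-10t)\,.
\]
At $t=0.2$ this equals $0.01-0.63\exp(-2)<0$, a contradiction. Hence $w\cdot x(1)>w\cdot x(0)$.

Let $x'$ omit the first coordinate. By continuity and homogeneity, there are $\kappa>1$ and $\vartheta>0$ such that $w\cdot x(1)\ge\kappa^2\,w\cdot x(0)$ whenever $x(0)$ lies in the cone
\[
\mathcal C=\{x:|x'|\le\vartheta\,w\cdot x\}\,.
\]
On $[1,T]$ we have $\dot x'=-B'x'$, by Lemma~\ref{L-tri} with $(i_0,j_0)=(1,1)$. So we can fix $T$ such that, for all $x(0)\in\mathcal C$,
\[
|x'(T)|\le\tfrac12\vartheta\,w\cdot x(0)\,,\qquad w\cdot x(T)\ge\kappa^2\,w\cdot x(0)\,.
\]

Now let $D_k=1+\max_{t\le T}|W_{kT+t}-W_{kT}|$. By Gronwall's inequality, on $[kT,(k+1)T]$ the diffusion stays within $CD_k$ of the deterministic path started at $X_{kT}$. Hence there is $\varepsilon>0$ such that $X_{kT}\in\mathcal C$ and $D_k\le\varepsilon\,w\cdot X_{kT}$ imply
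\[
X_{(k+1)T}\in\mathcal C\,,\qquad w\cdot X_{(k+1)T}\ge\kappa\,w\cdot X_{kT}\,,\qquad\min_{kT\le t\le(k+1)T}w\cdot X_t\ge\tfrac12\,w\cdot X_{kT}\,.
\]
Take $X_0=\rho e_1$. By Markov's inequality, the event that $D_k\le\varepsilon\rho w_1\kappa^k$ for all $k\ge0$ has probability at least $1-C/\rho$. On this event, induction gives $w\cdot X_t\ge\frac12\rho w_1\kappa^{\lfloor t/T\rfloor}$ for all $t$. It remains to take $\rho$ large.
\end{proof}

\begin{remark}
Atar \cite{Atar-a} proved, for trees of diameter at most three, a nonidling property and a bound on the state that is polynomial in time. He asked whether they extend to all trees (see his Section~1, and the discussion of his estimate~(38)). Both fail for the ``W'' network, which has diameter four. The deterministic path above grows exponentially. By continuity, idleness still occurs if the initial state is made strictly positive and a small increasing input is added.
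\end{remark}

\section{Conclusion}\label{S7}

On every tree, the queue alone controls the state of a multiclass multi-pool network in the Halfin--Whitt regime. As a result, the ergodic control problem with a queueing cost has a finite value exactly when the network is stabilizable. It is then solved by an HJB equation, and its value is the limit of the values of the queueing systems. The ``W'' network shows that these results cannot be obtained in general from uniform stability.

Two restrictions remain. As in \cite{AP19}, asymptotic optimality is established among eventually jointly work conserving policies. The bound \eqref{E-bqbsn} holds for all allocations, but we have not identified the limiting value when queues and idle servers may coexist. Also, our treatment of fairness requires $m>1$, which provides the uniform integrability needed for the equality constraints.

\end{document}
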